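# Clairvoyant scheduling of two walks on 40 vertices, and of linearly many walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gács, and later Basu, Sidoravicius and Sly, proved that a clairvoyant scheduler can keep two independent random walks on the complete graph $K_M$ apart forever, with positive probability, if $M$ is sufficiently large. We prove this for every $M\ge40$. We also prove that $k$ walks can be kept apart whenever $M\ge10^9k$, which is optimal up to the constant. Both results follow from a finite criterion for oriented percolation models built from independent sequences.

## 1. Introduction

Let $X^1,\dots,X^k$ be independent sequences of i.i.d. uniform letters from $\{1,\dots,M\}$. They are *schedulable* if there is an infinite path in $\mathbb N^k$ from $(1,\dots,1)$ such that:

- each step increases one coordinate by one, and every coordinate tends to infinity;
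- at each point $(i_1,\dots,i_k)$ of the path, the letters $X^1_{i_1},\dots,X^k_{i_k}$ are distinct.

Deleting immediate repetitions preserves schedulability and produces simple random walks on $K_M$. By symmetry, any distinct starting vertices may be prescribed.

**Previous results.** For $k=2$ this is Winkler's clairvoyant demon problem [3, 7]. The probability of success is zero for $M\le3$ [9], and is conjectured to be positive for $M\ge4$. Gács [6] proved positivity for sufficiently large $M$, and Basu, Sidoravicius and Sly [1] gave a different proof. Neither theorem gives a value of $M$. Gács describes the bound computable from his proof as "very bad". For the simpler problem of compatible binary sequences, his method gives the threshold $10^{-400}$ [5].

An extension to several walks is suggested, but not proved, in [1]. To my knowledge, no result was known for any $k\ge3$.

**Theorem 1.** *For every $M\ge40$, two walks are schedulable with positive probability.*

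**Theorem 2.** *For every $k\ge2$ and $M\ge10^9k$, $k$ walks are schedulable with positive probability.*

Since $M>k$ is necessary, the largest number of walks that can be scheduled on $K_M$ is $\Theta(M)$. For two walks, the cases $4\le M\le39$ remain open.

**Credit for methods.** Walls, traps, holes and clean points, and the detection of walls by conditional probabilities, come from Gács [5, 6]. We improve crossing probabilities by trying many translates, as in [1, 2], and group defects into weighted clusters, as in [8]. The epochs and phases of Section 3 are inspired by marking algorithms for paging [4].

The proofs are self-contained, apart from Hoeffding's inequality and the Chernoff bound $\mathbb P(\xi\le\mathbb E\xi/2)\le e^{-\mathbb E\xi/8}$ for sums of independent indicators.

By countable additivity and shift invariance, it suffices in both theorems to find, with positive probability, a schedule starting from *some* point of $\mathbb N^k$.

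## 2. The criterion

Fix integers $k\ge2$ and $g\ge1$. Put $K=10(k-1)$ and $b_0=2^{\lceil\log_2(k-1)\rceil}$. For a *site* $z=(t,s)\in\mathbb Z^2$, let
$$x_a(z)=t+(a-1)s/K,\qquad 1\le a\le k.$$

Let $\omega^a_x$, for $1\le a\le k$ and $x\in g^{-1}\mathbb Z$, be i.i.d. variables with countably many values. The *$a$-window* of $z$ is the list of the $2g$ variables $\omega^a_x$ with $x\in[x_a(z)-1,x_a(z)+1)$. Each site is open or closed according to a fixed function of its $k$ windows.

Paths of sites use the steps $(1,-1),(1,0),(1,1)$. Each step increases every $x_a$ by an amount in $[0.9,1.1]$. Write $\mathbb P_a$ for probability conditional on the whole sequence $\omega^a$.

**Theorem 3.** *Suppose that*

- **(C1)** $\mathbb P(z\text{ is closed})\le10^{-140}b_0^{-50}$;
- **(C2)** $\mathbb P_a(z\text{ is closed})\le1/4$ *almost surely, for every $a$.*

*Then with positive probability there is an infinite open path from the origin.*

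We first deduce Theorems 1 and 2, and prove Theorem 3 in Section 5.

## 3. Two walks

Let $M\ge40$ and call the sequences $X,Y$. A point $(i,y)$ is *free* if $X_i\ne Y_y$. A *vertical crossing* of a rectangle is an up-right path of free points inside it, from its bottom row to its top row. Horizontal crossings are defined similarly.

### 3.1 Epochs

Fix $Y$. If it is finite, extend it upwards by repeating $1,\dots,M$. Declare some rows *alive*, and read $X$ one letter at a time. After a letter $c$ is read, row $y$ is alive if some row $y'\le y$ was alive before and $c$ does not occur in rows $y',\dots,y$. Thus an alive row is reached, in the current column, by a free path from an initially alive row.

Fix $d\in\{10,16\}$. Let $F(y)$ be the shortest interval of rows that starts at $y$ and contains $d$ distinct letters.

An *epoch* starts with an alive interval $W$ containing exactly $d$ distinct letters. A row of $W$ *survives* until its letter is read, so surviving rows are alive. At each moment one survivor $y$ is *marked*. The epoch *succeeds* if the next letter does not occur in $F(y)$, and then all of $F(y)$ is alive. It *fails* if no survivor is left before this happens.

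When $i$ distinct letters survive, at least $M-d$ letters cause success, and at most $i$ other letters reduce $i$ by one. Hence, given $Y$ and the past,
$$\mathbb P(\text{the epoch fails})\le\prod_{i=1}^d\frac{i}{M-d+i}\le\binom{40}{d}^{-1}.\tag{1}$$
We have $\binom{40}{10}>8.4\cdot10^8$ and $\binom{40}{16}>6.28\cdot10^{10}$.

**The climbing procedure.** Take $d=16$. Add rows $-15,\dots,0$ carrying distinct letters outside the alphabet. These rows form the initial alive set and the first $W$. Always mark the highest survivor, and write $\tau=\max W$.

Suppose an epoch succeeds with marked row $y$ and letter $c$. Let $\tau'+1$ be the first row above $y$ carrying $c$. Then $[y,\tau']$ is alive and contains $F(y)$. The next $W$ is the shortest interval ending at $\tau'$ with 16 distinct letters. Every letter in $[y,\tau]$ occurs in $F(y)$, so $\tau'\ge\tau$.

Each letter causes success with probability at least $0.6$. Call an epoch *direct* if a letter outside $F(\tau)$ is read before $Y_\tau$. This has conditional probability at least $24/25$, and it implies $\tau'\ge\max F(\tau)\ge\tau+15$.

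### 3.2 Crossing a rectangle

Put $w=60000$ and $L=25w$. A *vertical lane* is a rectangle of width $w$ and height $25w$. Run the climbing procedure in it. The lane *breaks* if one of the first $m=32800$ epochs fails within its $w$ columns. It is *slow* if it does not break and has no vertical crossing. Horizontal lanes are defined by exchanging $X$ and $Y$.

**Lemma 4.** *Given $Y$, a vertical lane breaks with probability at most $p=5.3\cdot10^{-7}$. For random $X$ and $Y$, it is slow with probability less than $10^{-148}$.*

*Proof.* The first claim follows from (1). The probability that the lane neither breaks nor completes $m$ epochs is at most
$$\mathbb P(\mathrm{Bin}(w,0.6)<m)\le e^{-2\cdot3200^2/60000}<e^{-341}.$$

Reveal $Y$ in increasing order, as needed. At the start of an epoch, reveal it up to $\max F(\tau)$. No higher row has been inspected, because $\max F(y)$ is nondecreasing in $y$ and exceeds $y$. A direct epoch therefore raises $\tau$ by at least $14+\xi$, where $\xi\ge1$ is a fresh geometric variable of mean $M$. With $\theta=0.004$,
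$$\mathbb E\big[e^{-\theta(\tau'-\tau)};\text{ success}\mid\text{past}\big]\le0.04+\frac{0.96\,e^{-14\theta}}{1+40\theta}<0.823.$$
So the probability that $m$ epochs succeed and leave $\tau<25w$ is at most $e^{6000}\,0.823^{32800}<e^{-389}$. Finally, $e^{-341}+e^{-389}<10^{-148}$. ∎

**Lemma 5.** *A rectangle of width $9L$ and height $20L$ has a vertical crossing with probability at least $1-10^{-142}$.*

*Proof.* Divide both axes into strips of $w$ letters. For $1\le i\le225$ and $1\le j\le500$, let $V(i,j)$ be the vertical lane in column strip $i$ and row strips $j,\dots,j+24$. Let $H(i,j)$ be the horizontal lane in row strip $j$ and column strips $i,\dots,i+24$. Lanes may protrude from the rectangle. Call a column strip *faulty* if one of its vertical lanes breaks, and a row strip faulty if one of its horizontal lanes breaks.

Consider these conditions:

1. No lane is slow.
2. No 24 lanes $V(i+1,j),\dots,V(i+24,j)$ all break, and no 24 lanes $H(i,j+1),\dots,H(i,j+24)$ all break.
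3. Fewer than 60 column strips, and fewer than 60 row strips, are faulty.

Given $Y$, vertical lanes in distinct column strips break independently. The symmetric statement holds given $X$. Since $p^{24}<10^{-150}$, the conditions hold except with probability
$$225000\,(10^{-148}+p^{24})+2\,\frac{(112500\,p)^{60}}{60!}<10^{-142}.$$

Assume they hold. Start with $j=1$ and the least $i$ for which $V(i,1)$ is crossed. While $j+24<500$, choose the largest $j'\in(j,j+24]$ for which $H(i,j')$ is crossed. Then choose the least $i'\in(i,i+24]$ for which $V(i',j')$ is crossed, and replace $(i,j)$ by $(i',j')$.

We have $j'=j+24$ unless row strip $j+24$ is faulty, so there are fewer than 80 steps. Every skipped column strip is faulty, so $i<140$ throughout. Conditions 1 and 2 therefore make every choice possible.

Successive crossings meet in the squares $(i,j')$ and $(i',j')$. The meetings occur in the correct order because $j'>j$ and $i'>i$. Concatenating the crossings proves the lemma. ∎

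### 3.3 Bounds uniform in one sequence

Split a string greedily from its start into *phases*, each a shortest stretch with 10 distinct letters. The last phase may be incomplete. A *word* is obtained by reading random letters until there are at least $L$ letters and at least $L/16$ complete phases. This is a stopping rule, so concatenating independent words gives an i.i.d. uniform sequence. Every word has at most $L/10+1$ phases.

Each letter is new to its phase with probability at least $31/40$, and $5L/8$ new letters complete $L/16$ phases. By Hoeffding's inequality,
$$\mathbb P(\text{a word has length}\ne L)\le e^{-0.045L}<10^{-200}.\tag{2}$$

**Lemma 6.** *Let $Y$ consist of arbitrary fixed words, and $X$ of independent random words.*

*(a) If $X$ has 9 words and $Y$ has 20, there is a vertical crossing with probability at least $0.99$.*

*(b) If $X$ has 20 words and $Y$ has 9, there is a horizontal crossing with probability at least $0.95$.*

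*Proof.* (a) Use the climbing procedure. Since $F(\tau)$ has 16 distinct letters, a direct epoch moves $\tau$ to a later phase or above the rectangle. Thus $2L+21$ direct epochs suffice. By (1), one of the first $5L$ epochs fails with probability less than $0.001$. Outside a further event of probability less than $0.001$, Hoeffding's inequality shows that these epochs end within $9L$ letters and that at least $4L$ of them are direct.

(b) Take $d=10$ and start with $W=F(1)$ alive. Mark the lowest survivor $y$, and after a success start the next epoch with $W=F(y)$. By (1), a failure within $20L$ letters has probability less than $0.04$.

The marked row moves only when its own letter is read. The rows it passes in one move contain fewer than 10 distinct letters, so it passes the end of at most one complete phase. The number of moves is dominated by $\mathrm{Bin}(20L,1/40)$, and exceeds $0.55L$ with probability less than $0.001$. There are at least $9L/16>0.56L$ complete phases. Outside these exceptional events and (2), the marked row is therefore alive and inside the rectangle in the last column. ∎

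### 3.4 Proof of Theorem 1

Take $k=2$ and $g=10$, and let the variables $\omega^a_x$ be random words. Number the words by the integers $10x$. For $z=(t,s)$, put $I=10t$ and $J=10t+s$. Declare $z$ open if, in word coordinates,

- $[I-10,I+10)\times[J-10,J-1)$ has a horizontal crossing, and
- $[I,I+9)\times[J-10,J+10)$ has a vertical crossing.

Here $b_0=1$. Lemma 5 and (2) give (C1). Lemma 6 and its transpose give (C2).

A step from $z$ to $z'$ increases $I$ by 10, and $J$ by 9, 10 or 11. The vertical crossing of $z$ meets the horizontal crossing of $z$ and, strictly higher, that of $z'$. The latter meets the vertical crossing of $z'$ strictly further right. So the infinite open path given by Theorem 3 yields a free up-right path on which both coordinates tend to infinity. ∎

## 4. Many walks: proof of Theorem 2

Take $g=1000$ and let the $\omega^a_x$ be single letters. Each window then has $w=2000$ positions. For a site $z$, call a letter *shared* if it occurs in the windows of at least two walks. Form a bipartite multigraph on the walks and the shared letters, with one edge for each position carrying a shared letter.

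Declare $z$ open if every component has cycle rank at most 199. The cycle rank is the number of edges minus the number of vertices, plus one.

**Condition (C1).** Suppose a component with $j$ walks has cycle rank at least 200. Then at least $j+199$ of their $jw$ letters repeat an earlier one among them. Hence
$$\begin{aligned}\mathbb P(z\text{ closed})&\le\sum_{j=1}^k\binom kj\binom{jw}{j+199}\Big(\frac{jw}{M}\Big)^{j+199}\\&\le\sum_{j=1}^k\Big(\frac{e^2kw^2}{M}\Big)^j\Big(\frac{ejw^2}{M}\Big)^{199}\le90^{-199}\sum_{j=1}^ke^{-3j}(j/k)^{50}.\end{aligned}$$
Since $j^{50}e^{-2j}<10^{50}$, this is less than $10^{-300}k^{-50}$. As $b_0\le2k$, (C1) holds.

**Condition (C2).** Given $\omega^a$, walk $a$ shares a letter with another walk with probability at most $kw^2/M\le0.004$. Otherwise it is an isolated vertex. The preceding bound applies to the graph formed by the other walks, which is independent of $\omega^a$. This proves (C2).

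**Resting positions.** At an open site, choose in each component a spanning tree rooted at a walk. Call a position of walk $a$ *allowed* if its letter is not shared, or if its edge is a bridge joining $a$ to one of its children. Every non-bridge edge lies on a fundamental cycle, and each such cycle has at most two edges at $a$. Including the edge to the parent, at most 399 positions of $a$ are not allowed.

Let $z_0,z_1,\dots$ be an infinite open path. The interval $[x_a(z_m)+0.1,\,x_a(z_m)+0.9)$ has 800 positions and lies in the windows of both $z_m$ and $z_{m+1}$. Choose in it a position $p_{a,m}$ that is allowed for both sites. These positions increase strictly with $m$.

**The schedule.** In round $m\ge1$ the walks move one at a time, walk $a$ going all the way from $p_{a,m-1}$ to $p_{a,m}$. Using the windows of $z_m$, impose these constraints for $c\ne a$:

- if the window of $c$ contains the letter at $p_{a,m-1}$, then $a$ moves before $c$;
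- if it contains the letter at $p_{a,m}$, then $c$ moves before $a$.

Any order satisfying the constraints avoids collisions. It remains to show that they contain no directed cycle.

A constraint is generated by an allowed position whose edge is a bridge from a walk $a$ to a child letter $v$. Any constraint between the two sides of this bridge must arise from the letter $v$. The only allowed position carrying $v$ is the bridge itself, and it is either a starting or a finishing position, not both. So all constraints between the two sides point the same way, and none lies on a directed cycle. Theorem 3 completes the proof. ∎

## 5. Proof of the criterion

Distances between sites are in the supremum norm, so $|x_a(z)-x_a(z')|\le1.1|z-z'|$. Put $\mathbf e=(1,0)$ and $v_a=(1-a,K)$. Since $x_c(v_a)=c-a$ is an integer that vanishes for $c=a$, the model under $\mathbb P_a$ is invariant under translation by $v_a$.

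For $n\ge0$ define
$$b_n=2^nb_0,\quad G_n=10+\log_2b_n,\quad\sigma_n=\tfrac12(1+2^{-n}),\quad\delta_n=10^{-44}b_n^{-20},\quad Z_n=10^{-67}b_n^{-27},$$
$$\ell_0=1,\quad A_n=20b_n\ell_n,\quad D_n=5\cdot10^{11}b_n^4A_n,\quad\ell_{n+1}=100b_nD_n.$$
When $n$ is fixed we omit the subscript, and a superscript $+$ denotes level $n+1$. Then
$$\lambda:=A^+/A=2\cdot10^{15}b^6,\qquad A^+/\ell=4\cdot10^{16}b^7,\qquad k-1\le b,\qquad K\le10b.$$

### 5.1 Gluing

A site $z$ is *$a$-safe* if each of $z\pm\mathbf e$ is closed with probability at most $1/20$, conditional on $\omega^a$ and the windows of $z$.

For fixed $a$, let $E(y,y')$ be the event that $y$ and $y'-3\mathbf e$ are $a$-safe and an open path leads from the first to the second. For integers $x<x'$, put
$$S(x,x')=\mathbb P_a\big(E((x,0),(x',0))\big).$$

**Lemma 7.** *With $E_i=E(y_{i-1},y_i)$,*
$$\mathbb P_a\Big(E(y_0,y_r)\cap\bigcap_{i=1}^rE_i\Big)\ge0.9^{r-1}\prod_{i=1}^r\mathbb P_a(E_i).$$

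*Proof.* We may assume the right side is positive. Given $\omega^a$, the event $E_i$ depends only on the $\omega^c_x$ with $c\ne a$ and $x\in[x_c(y_{i-1})-1,x_c(y_i)-2)$. These ranges are disjoint, so the $E_i$ are independent.

Condition on everything outside the gaps $[x_c(y_i)-2,x_c(y_i)-1)$, for $c\ne a$ and $0<i<r$. On $\bigcap E_i$, safety shows that $y_i-2\mathbf e$ and $y_i-\mathbf e$ are both open with probability at least $0.9$. These events depend on different gaps, so they are conditionally independent. ∎

The same proof allows $E_1$ to be intersected with an event determined to the left of the first gap, and $E_r$ with an event determined to the right of the last gap.

### 5.2 Clean sites and traps

The *level-$n$ grid* is $\ell_n\mathbb Z^2$. A site is *0-clean*, or equivalently *0-good*, if it is open and $a$-safe for every $a$. By (C1) and Markov's inequality,
$$\mathbb P(z\text{ is not 0-good})\le41k\cdot10^{-140}b_0^{-50}.\tag{3}$$

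Once goodness is defined at level $n$, a level-$n$ grid point $z$ is:

- *$n$-bad* if it is not $n$-good;
- *$(n,a)$-weak* if $\mathbb P_a(z\text{ is }n\text{-bad})>\delta_n$, in which case $x_a(z)$ is an *$(n,a)$-weak position*;
- an *$n$-trap* if it is $n$-bad but not $(n,a)$-weak for any $a$;
- an *$n$-obstacle* if it is $n$-bad or $(n,a)$-weak for some $a$.

A site is *$(n+1)$-clean* if it is $n$-clean and there is no $n$-obstacle within distance $D_n$. For $n\ge1$, a level-$n$ grid point $z$ is *$n$-good* if:

- **(G1)** there is an $n$-clean site within $\ell_n/2$ of $z$;
- **(G2)** every such site $y$ is joined by an open path to every $n$-clean site $y+(t,s)$ with $A_n/2\le t\le3A_n$ and $|s|\le(\sigma_n+2^{-n}/4)t$.

Put $\rho_0=2$ and $\rho_n=4A_n$ for $n\ge1$. By induction, $n$-cleanness of $z$ depends only on the $\omega^c_x$ with $|x-x_c(z)|\le2\ell_n$. The other level-$n$ properties depend only on those with $|x-x_c(z)|\le\rho_n$. The set of $(n,a)$-weak points is invariant under translation by $\ell_nv_a$.

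A *level-$n$ route* is the graph of a $\sigma_n$-Lipschitz function $s(t)$ on an interval of length at least $A_n$.

**Lemma 8.** *If a level-$n$ route joins two $n$-clean sites and has no $n$-bad point within distance $\ell_n$, then an open path joins those sites.*

*Proof.* For $n=0$, use the sites $(t,\lfloor s(t)\rfloor)$. For $n\ge1$, cut the route into pieces of duration in $[A,2A]$. Replace each interior cut point by a clean site supplied by (G1) at a nearest grid point. This moves it by at most $\ell$. Successive clean sites then differ by $(t,s)$, where $A-2\ell\le t\le3A$ and
$$|s|\le\sigma_nt+4\ell\le(\sigma_n+2^{-n}/4)t.$$
Apply (G2). ∎

For a level-$(n+1)$ grid point $z$, let $Q_z$ be the ball of radius $3.5A^+$ about $z$. Let $\mathcal F_z$ be the event that $Q_z$ contains $400k$ $n$-traps at mutual distances greater than $24KA$.

**Lemma 9.** $\mathbb P(\mathcal F_z)\le10^{-180}b^{-120}$.

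*Proof.* Call a set of grid points *$a$-separated* if, for every $c\ne a$, their $x_c$-coordinates differ pairwise by more than $8A$. Under $\mathbb P_a$, such points are traps independently, each with probability at most $\delta$.

Take $400k$ points at mutual distances greater than $24KA$. Suppose 20 of them have $x_a$-coordinate within $8A$ of one value. These 20 are $a$-separated, because $|\Delta x_a|\le16A$ and $|\Delta x_c|\le8A$ imply distance at most $24KA$. If this happens for no $a$, a greedy choice gives 20 points separated in every coordinate, since each choice excludes at most $19k$ points.

The ball $Q_z$ contains fewer than $10^{35}b^{14}$ level-$n$ grid points. Hence $\mathbb P(\mathcal F_z)\le(10^{35}b^{14}\delta)^{20}$. ∎

### 5.3 Walls

Fix $a$ and write $v=v_a$. Everything constructed in this subsection is a function of $\omega^a$.

A *level-$n$ seed* is a number $x=x_a(z)$, with $z$ in the level-$n$ grid. Its *support* is $[x-\rho_n,x+\rho_n]$. At level 0 it is *active* if it is a $(0,a)$-weak position. At level $n\ge1$ it is active if $\mathbb P_a(\mathcal F_z)>\delta_n/3$ for some such $z$. Activity is determined by $\omega^a$ on the support.

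**Patterns.** Patterns are deterministic objects, defined recursively. A *level-$n$ pattern* is a nonempty finite collection of *items*, each a level-$n$ seed or a level-$(n-1)$ pattern. We require that:

- the items have disjoint supports;
- the union of their closed $10A_n$-neighbourhoods is an interval;
- the collection is not a single light pattern, as defined below.

We identify a pattern geometrically with this interval, which is also its support. Its *core* consists of its points at distance at least $2A_n$ from both ends.

A level-$n$ pattern is *short* if its length is less than $100A_n$. It is *light* if it is short and its weight $h$ is at most $G_n+2$. Weights are defined as follows. A seed has weight 9 at level 0, and weight $G_{n-1}+2$ at level $n\ge1$. A level-$n$ pattern whose items have weights $h_i$ has weight
$$h=\begin{cases}h_1-G_{n-1}&\text{if its only item is a short pattern},\\ \sum_i(h_i+1)&\text{otherwise.}\end{cases}\tag{4}$$
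All weights are positive.

Let $\pi(W)$ be the probability that all seeds used in $W$, at all levels, are active. Since supports are disjoint, $\pi$ is multiplicative over items.

**Walls.** We select the level-$n$ *walls* among the patterns recursively.

1. If $n\ge1$, *discard* each light level-$(n-1)$ wall at distance more than $20A_n$ from all other walls of that level. Retain the rest.
2. Add a maximal family of active level-$n$ seeds whose supports are disjoint from each other and from the retained walls. Choose it greedily in a fixed enumeration.
3. Group these items by the components of the union of their $10A_n$-neighbourhoods. The groups are the level-$n$ walls.

The next proof shows that the groups are almost surely finite. A retained light wall is never alone in its group, so each wall is a pattern.

For a level-$n$ pattern put
$$j(W)=\lfloor|W|/(100A_n)\rfloor,\qquad\Lambda(W)=h(W)+(G_n+1)j(W).$$

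**Lemma 10.** *The sum of $\pi(W)2^{8\Lambda(W)}$, over level-$n$ patterns with left end in a given half-open interval of length $A_n$, is at most $Z_n$.*

*Proof.* The level-$n$ grid points with $x_a$ in such an interval form $20b_nK$ classes modulo $\ell_nv$.

*Level 0.* By (3) and Markov's inequality, the activation probabilities of the seeds in such an interval sum to at most
$$1.64\cdot10^{-92}b_0^{-27}\le2^{-80}Z_0/5.$$
A pattern with $r$ seeds has $\Lambda\le10r+(G_0+1)(r-1)$, and each seed lies within $20A_0$ of the preceding one. So the required sum is at most
$$\frac{Z_0}5\sum_{r\ge1}\big(4Z_0\,2^{8(G_0+1)}\big)^{r-1}\le Z_0.$$

*From $n$ to $n+1$.* Assign to a level-$(n+1)$ seed the values $j=0$ and $\Lambda=2G+3$. We claim that a pattern $W$ with $r$ items satisfies
$$\Lambda(W)\le\sum_i\Lambda_i+(r-1)(G+2)-G.\tag{5}$$
Put $u=r+\sum_ij_i$. The length of $W$ is at most $20rA^++100uA$, so $j(W)\le\lfloor u/4\rfloor$. If $u=1$, then (5) follows directly from (4). If $u\ge2$, then $2j(W)\le u-2$. This gives $(G^++1)j(W)\le(G+1)(u-2)$, and (5) follows again.

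By Lemma 9, the seeds in an interval of length $A^+$ have total $\pi2^{8\Lambda}$ at most
$$400b^2\cdot\frac{3\cdot10^{-180}b^{-120}}{\delta^+}\cdot2^{184}b^{16}<10^{-71}b^{-82}\le Z.$$
All items beginning in that interval therefore contribute at most $2\lambda Z$. Each item begins within $20A^+$ after the preceding item ends. By (5), the required sum is at most
$$2\lambda Z\,2^{-8G}\sum_{r\ge1}\big(40\lambda Z\,2^{8(G+2)}\big)^{r-1}\le4\lambda2^{-8G}Z\le2^{-27}Z=Z^+.$$
Here the ratio of the series is less than $10^{-20}$, and $8\cdot10^{15}<2^{53}$.

The same estimates hold for right ends. Any $r\ge2$ consecutive items in a group form a pattern, and the $r$-th terms of the series tend to zero. Hence almost surely no group is infinite. ∎

A pattern that meets an interval and begins more than $100iA$ to its left has $\Lambda\ge i$. Summing Lemma 10 over the possible left ends gives
$$\mathbb P(\text{a level-}n\text{ wall meets a given interval of length }8A^+)\le9\lambda Z\le\frac{\delta^+}{3(k-1)}.\tag{6}$$

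An integer is *$n$-clear* if, for every $m<n$, it is at distance at least $2D_m$ from all level-$m$ walls.

**Lemma 11.** *Every closed interval $I$ of length $\ell_n$ that misses the cores of the level-$n$ walls contains an $n$-clear integer.*

*Proof.* This is trivial for $n=0$. For $n\ge1$, the interval is at distance at least $8A_n$ from the retained level-$(n-1)$ walls. At most one discarded wall is within $A_n$ of it, and that wall is short. Since $\ell_n\ge100D_{n-1}$, some subinterval of length $\ell_{n-1}$ is at distance at least $2D_{n-1}$ from all level-$(n-1)$ walls. Apply induction. ∎

### 5.4 The induction

We prove two statements for all $n$, simultaneously for all $a$.

- **(I$_n$)** Every $(n,a)$-weak position lies in the core of a level-$n$ wall.
- **(II$_n$)** Every level-$n$ wall $[u,u']$ of weight $h$ has *doors*: $n$-clear integers $x\in[u+A,u+A+\ell]$ and $x'\in[u'-A-\ell,u'-A]$ with $S(x,x')\ge2^{-h}$.

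**Lemma 12.** *Assume (I$_m$) for $m\le n$. Suppose that $x_a(y)$ and $x_a(y')$ are $n$-clear integers, and that the interval between them is at distance at least $A/2$ from the cores of the level-$n$ walls. Suppose also that $y'-y=(t,s)$ with $2A\le t\le30A^+$ and $|s|\le t/4$.*

*Then, with $\mathbb P_a$-probability at least $0.999$, the sites $y$ and $y'-3\mathbf e$ are $n$-clean and $E(y,y')$ occurs.*

*Proof.* The segment from $y$ to $y'-3\mathbf e$ is a route. At most $10^{19}b^7$ level-$n$ grid points lie within $\ell$ of it, and none is $(n,a)$-weak. So none is $n$-bad, except with probability $10^{-25}$. For $n=0$ this also makes the endpoints clean.

For $m<n$, at most $10^{27}b_m^{10}$ level-$m$ grid points lie within $D_m$ of either endpoint. By clearness, none is $(m,a)$-weak. By (I$_m$) and (6) for the other sequences, each is an obstacle with $\mathbb P_a$-probability at most $2\delta_m$. The sum of these bounds over all $m$ is less than $10^{-16}$. If there are no such obstacles, both endpoints are $n$-clean, and Lemma 8 applies. ∎

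**Level 0.** By maximality, every weak position is within 4 of a chosen seed. This gives (I$_0$).

Consider a wall with $r$ seeds, and choose integers $x,x'$ in the ranges prescribed for doors. For $x\le t\le x'-3$, let $B_t$ be the event that $(t,0)$ is open, and also $a$-safe if $t$ is an endpoint. Put $\varphi_t=\mathbb P_a(B_t^c)$.

At most $9r$ of these integers are weak positions, and the endpoints are not. At weak positions $\varphi_t\le1/4$ by (C2). Elsewhere $\varphi_t\le\delta_0$.

Under $\mathbb P_a$, the event $B_t$ is independent of $(B_u)_{u\le t-2}$. Thus $P_t=\mathbb P_a(\bigcap_{u\le t}B_u)$ satisfies $P_t\ge P_{t-1}-\varphi_tP_{t-2}$. By induction, $P_t\ge(1-2\varphi_t)P_{t-1}\ge P_{t-1}/2$. Therefore
$$S(x,x')\ge2^{-9r}(1-2\delta_0)^{20rA_0}\ge2^{-10r},$$
which is (II$_0$).

Now assume both statements up to level $n$.

**Proof of (II$_{n+1}$).** Let $W$ be a level-$(n+1)$ wall with $r$ items of weights $h_i$. By Lemma 11, choose $(n+1)$-clear integers $x,x'$ in the ranges prescribed for doors.

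*Second case of (4).* A level-$n$ wall meeting $[x,x']$ lies inside it. It is either an item or a discarded wall meeting the $10A^+$-neighbourhood of a seed item. Each seed accounts for at most one discarded wall, whose weight is at most that of the seed. So there are at most $r$ such walls, of total weight at most $\sum h_i$.

Cut $[x,x']$ at their doors. Apart from the intervals between the two doors of one wall, this leaves at most $r+1$ intervals. Each has length at least $2A$, and their total length is at most $21rA^+$.

Whenever one of these is longer than $30A^+$, use Lemma 11 to cut off a piece of length between $25A^+$ and $26A^+$ at an $n$-clear integer. This takes at most $r$ further cuts. There are now at most $3r$ cuts, and at most $3r$ pieces to which Lemma 12 applies. Lemma 7 and (II$_n$) give
$$S(x,x')\ge(0.9\cdot0.999)^{3r}\,2^{-\sum h_i}\ge2^{-\sum(h_i+1)}.$$

*First case of (4).* The only item is a short wall of weight $h_1\ge G+3$, with doors $d,d'$. No other level-$n$ wall meets $W$.

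For $0\le i<2^{G+1}$, let $H_i$ be the translate of $E((d,0),(d',0))$ by $110Ai\,v$. These events depend on disjoint parts of the other sequences. So they are $\mathbb P_a$-independent, each with probability $S(d,d')$.

Put $E=E((x,0),(x',0))$. The translations have length at most $A^+$, so Lemma 12 applies on both sides of each $H_i$. By Lemma 7,
$$\mathbb P_a(E\cap H_i)\ge0.8\,S(d,d').$$
Let $N=\sum_i\mathbf 1_{H_i}$ and $\mu=\mathbb E_aN$. The Cauchy–Schwarz inequality gives
$$(0.8\mu)^2\le\mathbb P_a(E)\,\mathbb E_aN^2\le\mathbb P_a(E)(\mu+\mu^2).$$
We have $\mu\ge\mu_0:=2^{G+1-h_1}$ and $\mu_0\le1/4$. Hence
$$S(x,x')\ge\frac{0.64\mu_0}{1+\mu_0}\ge\frac{\mu_0}2=2^{-(h_1-G)}.$$

**Proof of (I$_{n+1}$).** Let $z$ be a level-$(n+1)$ grid point with $x_a(z)$ outside all level-$(n+1)$ cores. We must show that $\mathbb P_a(z\text{ is }(n+1)\text{-bad})\le\delta^+$.

The position $x_a(z)$ is more than $8A^+$ from every item. By maximality, it is not an active seed. Also, at most one level-$n$ wall meets $[x_a(z)-4A^+,x_a(z)+4A^+]$, and such a wall is discarded. Call it $W=[u,u']$. If there is no such wall, or it contains no $(n,a)$-weak position, omit everything below that concerns $W$.

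Choose $n$-clear integers $p\in[u-2A,u-A]$ and $p'\in[u'+A,u'+2A]$. Put
$$y_i=(p,0)+110Ai\,v,\qquad y_i'=(p'-3,0)+110Ai\,v.$$
Call $i\in\mathbb Z$ a *hole* if $y_i$ and $y_i'$ are $n$-clean and joined by an open path. Each such event depends on a range of length at most $105A$ in each other sequence, so these events are $\mathbb P_a$-independent. By (II$_n$), Lemma 12, and Lemma 7 with the remark after it, each has probability at least
$$0.8\cdot2^{-G-2}=\frac1{5120b}.$$

Put $T=10^7b^2$. Each of the following fails with $\mathbb P_a$-probability at most $\delta^+/3$:

1. No point of $Q_z$ is $(n,c)$-weak for any $c\ne a$.
2. The event $\mathcal F_z$ does not occur.
3. Any $T$ consecutive indices $i$ whose heights $110KAi$ lie in the vertical range of $Q_z$ include more than $400k$ holes.

For the first, use (I$_n$) and (6). For the second, use inactivity of the seed. For the third, the mean number of holes is at least $1950b$, while $400k\le800b$. The Chernoff bound and a union bound give failure probability at most $\lambda e^{-240b}\le\delta^+/3$.

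Assume all three hold. The $n$-traps in $Q_z$ then lie within $24KA$ of fewer than $400k$ *centres*. Every other $n$-obstacle in $Q_z$ has $x_a$-coordinate in the core of $W$. We check that $z$ is $(n+1)$-good.

*(G1).* Consider the level-$n$ grid points $z+3D(i,j)$ with $|i|,|j|\le15b$. Reject those within $D+\ell$ of an obstacle. Each centre causes at most one rejection, and $W$ causes at most one in each row. Since $(30b+1)\,30b>400k$, some point remains. It is $n$-good, so there is an $n$-clean site within $\ell/2$ of it. That site is $(n+1)$-clean and lies within $\ell^+/2$ of $z$.

*(G2).* Let $y,y'$ be $(n+1)$-clean sites as in (G2), with time coordinates $t_1<t_2$. Let $f$ be the linear function whose graph joins them. Its slope has absolute value at most $\sigma_n-1/(8b)$. Put
$$B=110KAT\le\frac{D}{45b}.$$

Weak points are invariant under translation by $\ell v$. So the $x_a$-coordinate of an $(n+1)$-clean site is more than $D/2$ from every $(n,a)$-weak position. In particular, $x_a(y)$ and $x_a(y')$ are at distance at least $0.4D$ from $W$.

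If $W$ lies between $x_a(y)$ and $x_a(y')$, modify $f$ as follows. Let $t_0$ be the time at which its graph has $x_a=p$. Choose $i_0$ with $|110KAi_0-f(t_0)|\le110KA$. Make $f$ equal to $110KAi_0$ on $[t_0-B/8,t_0+B/8]$, and interpolate linearly to $y$ and $y'$. The flat interval is at distance at least $D/3$ from $t_1$ and $t_2$, so the slopes outside it change by at most $B/D$.

In all cases define
$$\chi(t)=\min\Big\{1,\frac{4(t-t_1)}D,\frac{4(t_2-t)}D\Big\},\qquad f_i=f+110KAi\,\chi\quad(0\le i<T).$$
Since $5B/D<1/(8b)$, the graphs of the $f_i$ are level-$n$ routes from $y$ to $y'$. Their $\ell$-neighbourhoods lie in $Q_z$.

Where $\chi<1$, the routes are within $D/4$ of an $(n+1)$-clean endpoint, so no obstacle is within $\ell$ of them. Where $\chi=1$, they are vertical translates of a 1-Lipschitz graph with spacing $110KA>4(24KA+\ell)$. So the traps near one centre come within $\ell$ of at most one route. Thus fewer than $400k$ routes pass within $\ell$ of a trap.

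If $W$ does not lie between the endpoints, Lemma 8 applies to any other route, because $x_a$ increases along routes.

Otherwise, by condition 3, some route $f_i$ has no trap within $\ell$ and has $i_0+i$ a hole. The time coordinates of $y_{i_0+i}$ and $y'_{i_0+i}$ are within $B/10+104A\le B/8$ of $t_0$, so both sites lie on the flat part of this route. Lemma 8 joins $y$ to $y_{i_0+i}$, and $y'_{i_0+i}$ to $y'$. The hole supplies the middle section. This proves (G2) and completes the induction.

### 5.5 Conclusion

Take $a=1$. By (6), with probability greater than $1/2$ there is no $n$ for which a level-$n$ wall meets $[-4A_{n+1},4A_{n+1}]$. On this event, 0 is $n$-clear for every $n$, and Lemma 11 gives an $n$-clear integer $x\in[2A_n,3A_n]$. By Lemma 12, $S(0,x)\ge0.999$.

Hence for every $n$, with probability at least $0.49$, the origin starts an open path of length at least $A_n$. These events decrease with $n$. On their intersection, König's lemma gives an infinite open path. This proves Theorem 3. ∎
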